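\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BA}{\mathrm{BA}}

\title{Local limits of random walk attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the random walk attachment tree of Saram\"aki and Kaski, each new vertex is joined to the endpoint of a simple random walk of length $J$ started at a uniform vertex. A limiting degree distribution was known to exist for $J=0$ and for $J=1$. We prove that a deterministic limit exists almost surely for every law of $J$ with a finite second moment. If $J$ is even with positive probability, the tree also converges locally. For walks of fixed even length $\ell\geq2$, the tail of the limiting degree distribution lies between two power laws. This distribution is never the Barab\'asi--Albert law, but it is within $4\ell^{-1/4}$ of it in total variation. The proof adapts a method of Ben-Hamou, Broutin and Cazaux: stochastic approximation leads to an evolution equation, which is read as the law of a Markov process with returns to a newborn state and is studied by coupling. Here a return does not erase the past. We show that a growing vertex of large degree does, by shielding its descendants from the rest of the tree.
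\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}

We consider a growing tree in which each newcomer finds its parent by running a random walk. The rule was proposed in~\cite{SK} as a local substitute for preferential attachment: it requires no knowledge of the degree sequence.

\begin{definition}[Random walk attachment tree]\label{def:model}
Let $J$ be a random variable in $\N=\{0,1,\dots\}$ with $\E[J^2]<\infty$, and let $G_0$ be a finite tree with at least two vertices. The tree $G_{n+1}$ is built from $G_n$ as follows:
\begin{enumerate}
\item[(i)] pick a uniform vertex of $G_n$ and an independent copy of $J$;
\item[(ii)] from that vertex, run a simple random walk on $G_n$ for that number of steps;
\item[(iii)] attach a new leaf to the endpoint of the walk.
\end{enumerate}
\end{definition}

We write $p_j=\P(J=j)$ and $\bar J=\E[J]$. When $J$ is a constant $\ell$, the model is also called the \emph{$\ell$-step friend tree}. Let $\nu_n(k)$ be the proportion of vertices of degree $k$ in $G_n$. For a finite tree $T$, let $\mu_T$ be the law of $T$ rooted at a uniform vertex. For a law $\mu$ on rooted trees, let $\mu^{[r]}$ be the law of the ball of radius $r$ around the root, up to isomorphism. We use the convention $\|\cdot\|_{\TV}=\frac12\|\cdot\|_1$.

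The basic question is whether $\nu_n$ converges, and whether its limit is the scale-free law predicted in~\cite{SK,ES}. Our main result answers the first part under the following condition, in which $0$ counts as even:
\begin{equation}\label{eq:even}
\P(J\text{ is even})>0.\tag{E}
\end{equation}

\begin{theorem}[Local limit]\label{th:local}
Assume \eqref{eq:even}. There is a probability measure $\mu^\star$ on locally finite rooted trees, depending only on the law of $J$, such that for every $r\geq1$,
\[
\big\|\mu_{G_n}^{[r]}-(\mu^{\star})^{[r]}\big\|_{\TV}\xrightarrow[n\to\infty]{\mathrm{a.s.}}0 .
\]
In particular $\|\nu_n-\nu^\star\|_{\TV}\to0$ almost surely, where $\nu^\star$ is the law of the degree of the root under $\mu^\star$. This law has mean $2$.
\end{theorem}

The next two results describe $\nu^\star$. Recall that the limiting degree distribution of the Barab\'asi--Albert tree is $\nu_{\BA}(k)=\frac{4}{k(k+1)(k+2)}$, see~\cite{BRST}.

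\begin{theorem}[Polynomial tails]\label{th:tail}
Assume \eqref{eq:even} and $\P(J\geq2)>0$. There are $a,b,c,C>0$ such that
\[
ck^{-a}\leq\nu^\star([k,\infty))\leq Ck^{-1-b}\qquad\text{for all }k\geq1 .
\]
\end{theorem}

\begin{theorem}[Comparison with preferential attachment]\label{th:BA}
If $J$ is a constant even integer $\ell\geq2$, then
\[
0<\|\nu^\star-\nu_{\BA}\|_{\TV}\leq4\,\ell^{-1/4}.
\]
\end{theorem}

For completeness we also treat the laws excluded by \eqref{eq:even}.

\begin{theorem}[Odd walks]\label{th:odd}
If $J$ is almost surely odd, then $\nu_n(1)\to1$ almost surely.
\end{theorem}

\begin{remark}
Thus $\nu_n$ converges for every law allowed in Definition~\ref{def:model}. The prediction $\nu_n\to\nu_{\BA}$ fails for every fixed length, and becomes correct as $\ell\to\infty$ along even integers only. We do not prove that $\nu^\star$ has an exact tail exponent, and we do not treat the variant in which each new vertex brings several edges.
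\end{remark}

\subsection{Related work}

Saram\"aki and Kaski~\cite{SK} and Evans and Saram\"aki~\cite{ES} argued, from mean-field computations and simulations, that short walks already produce the degrees of preferential attachment. A related rule was studied by V\'azquez~\cite{Vaz}. The first rigorous results are due to Cannings and Jordan~\cite{CJ}. They proved Theorem~\ref{th:odd} for $J=1$. For $J\in\{0,1\}$ they bounded the lower and upper limits of the proportion of leaves, without proving convergence. For longer walks they determined the proportions of the two classes of the bipartition, and found that these depend on the parity of the length.

The case $J=1$ has since been studied in depth, heuristically by Krapivsky and Redner~\cite{KR} and by Hartle, Krapivsky, Redner and Zhang~\cite{HKRZ}, and rigorously by Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi~\cite{ABD}. The authors of~\cite{ABD} ask what behaviour occurs in the whole family of $\ell$-step trees, which should interpolate between the uniform recursive tree ($\ell=0$) and preferential attachment, and they leave $\ell\geq2$ open. To our knowledge, even the convergence of the proportion of leaves was not known for any $\ell\geq2$.

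Local limits of growing trees are usually derived from an embedding in a branching process~\cite{Ald,RTV}. Such methods apply when the walk is directed towards the root~\cite{BBH}. They do not apply directly here, because walks cross each edge in both directions. The rate at which a vertex gains children depends on its ancestors and its siblings, and the equations for local statistics do not close at any radius.

Ben-Hamou, Broutin and Cazaux~\cite{BBC} met a similar obstacle in sublinear preferential attachment with communities. Building on~\cite{Ben,MV}, they reduce the problem to an evolution equation by stochastic approximation. They then rewrite the normalized drift as the generator of a Markov process that returns to degree one, and couple two copies through these returns. We take this scheme from them, although none of their statements is used.

\subsection{Proof strategy and outline of the paper}

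\subsubsection{Attachment rates}

In a finite tree $T$, let $d(x)$ be the degree of $x$ and let $P$ be the transition matrix of the simple random walk. It is self-adjoint for $\langle f,g\rangle=\sum_xd(x)f(x)g(x)$, and $\|\cdot\|$ denotes the associated norm. Set
\[
K=\sum_{j\geq0}p_jP^j,\qquad f_j=P^j(1/d)\in(0,1],\qquad\phi=\sum_{j\geq1}p_jf_{j-1}.
\]
We work in continuous time: each vertex launches walks at rate $1$, and each walk creates a leaf at its endpoint. The resulting process $(T_t)_{t\geq0}$ has jump chain $(G_n)$. Reversibility gives $\sum_yP^j(y,x)=d(x)f_j(x)$, so $x$ receives leaves at rate
\begin{equation}\label{eq:R}
R(x)=\sum_yK(y,x)=d(x)\sum_{j\geq0}p_jf_j(x)=p_0+\sum_{y\sim x}\phi(y)\leq d(x).
\end{equation}
We write $T+w$ for the tree with a new leaf $w^+$ at $w$, and $\cL$ for the generator of $(T_t)$. Since $\sum_xR(x)=|T|$, the size $|T_t|$ is a Yule process. It has moments of all orders, $\E|T_t|=|T_0|e^t$, and $e^{-t}|T_t|$ converges almost surely to an integrable $W>0$. Dynkin's formula will only be applied to functions that grow polynomially in $|T|$.

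Two elementary bounds are used throughout. First, summed over all starting points, the probability that the $i$-th step goes from $y$ to a given neighbour is $f_{i-1}(y)\leq1$. Hence
\begin{equation}\label{eq:flux}
\text{the walks that use a given oriented edge are launched at total rate at most }\bar J .
\end{equation}
Second, by considering a walk that oscillates along one edge,
\begin{equation}\label{eq:bounce}
x\sim y,\quad d(x),d(y)\leq\Delta\quad\Longrightarrow\quad R(x)\geq p_j\Delta^{-j}\quad\text{for all }j .
\end{equation}

\subsubsection{Stochastic approximation}

For a function $g$ of rooted trees, put $\Sigma g(T)=\sum_{x\in T}g(T,x)$. The drift of $e^{-t}\Sigma g(T_t)$ contains a creation term, due to new leaves, and a dilution term, due to the normalization. As in~\cite{BBC}, we merge the two into a jump to a newborn state. This leads to the generator
\begin{equation}\label{eq:G}
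\cG g(T,o)=\sum_wR(w)\big[g(T+w,o)-g(T,o)\big]+\sum_wK(o,w)\big[g(T+w,w^+)-g(T,o)\big].
\end{equation}
In words, the tree grows as before, and in addition the \emph{tag} $o$ launches a walk at rate $1$ and moves to the leaf created by that walk. We call this the \emph{tagged process} and denote its semigroup by $(\Pi_t)$. It is a spine construction in the sense of~\cite{LPP}. In Section~\ref{sec:SA} we show that $\mu_{T_t}$ tracks the solutions of the evolution equation $\partial_t\eta_t=\eta_t\cG$.

\subsubsection{Shielding and coupling}

In~\cite{BBC}, two copies that return together are in the same state. Here they sit at new leaves of different trees, and walks may keep bringing in information about these trees at a rate of order one. The new step is to show that this information is diluted. Suppose that the tag lies below a vertex $v$ with many small branches. By~\eqref{eq:flux}, walks from above reach $v$ at a bounded rate, while walks from below reach it at a large rate. We prove in Section~\ref{sec:seeds} that the number of small branches grows exponentially. In Section~\ref{sec:conv} we deduce that the entire future of the subtree of $v$ is almost insensitive, in total variation, to what lies above $v$. This gives the coupling, and then Theorems~\ref{th:local} and~\ref{th:tail}.

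Sections~\ref{sec:BA} and~\ref{sec:odd} prove Theorems~\ref{th:BA} and~\ref{th:odd}. Three computations are deferred to Section~\ref{sec:rest}. The constants $c,C>0$ may change from line to line. They depend on the law of $J$ and on the fixed parameters of each statement, but not on the current tree.

\section{Stochastic approximation}\label{sec:SA}

\subsection{The evolution equation}

\begin{lemma}\label{lem:mean}
For every finite tree $T$ and every bounded or nonnegative $g$,
\[
\E_T[\Sigma g(T_t)]=e^t|T|\,\mu_T\Pi_t(g).
\]
In particular, $\mu_T\Pi_t$ is a convex combination of the measures $\mu_{T'}$.
\end{lemma}

\begin{proof}
Summing~\eqref{eq:G} over $o$ and using $\sum_oK(o,w)=R(w)$ gives $\cL\Sigma g=\Sigma(\cG g+g)$. For bounded $g$, the function $s\mapsto e^{-s}\E_T[\Sigma(\Pi_{t-s}g)(T_s)]$ therefore has zero derivative on $[0,t]$. The nonnegative case follows by monotone convergence.
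\end{proof}

\subsection{Tracking the solutions}

A \emph{ball indicator} is a function $g(T,x)$ equal to $1$ if the ball of radius $r\geq 1$ around $x$ is isomorphic to a given finite rooted tree $H$, and to $0$ otherwise. Adding a leaf at $w$ can change $g(\cdot,x)$ only if $x$ is joined to $w$ by a path of length less than $r$ along which all degrees are at most $|H|$. Thus there is a constant $C_g$ such that
\begin{equation}\label{eq:lip}
|\Sigma g(T+w)-\Sigma g(T)|\leq C_g\qquad\text{for all }T,w .
\end{equation}

The next statement is a weak form of the pseudo-trajectory property of~\cite{Ben}.

\begin{prop}\label{prop:SA}
Let $g$ be a ball indicator and let $s,h>0$. Almost surely,
\[
\mu_{T_{t+s}}(g)-\mu_{T_t}\Pi_s(g)\longrightarrow0\qquad\text{as }t\to\infty,\ t\in h\N .
\]
\end{prop}

\begin{proof}
We first bound the influence of one leaf. Consider two trees $T,T'$ that share a subtree $U$ and are otherwise disjoint, and put $\delta=|T\setminus U|+|T'\setminus U|$. Couple their evolutions so that each $x\in U$ receives a common leaf, which joins $U$, at rate $R_T(x)\wedge R_{T'}(x)$. Every other attachment occurs in one tree only and increases $\delta$ by one.

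A path contained in $U$ is at least as likely for the walk on $T$, and for the walk on $T'$, as for the walk on $T\cup T'$. At most $\delta$ edges leave $U$ in $T\cup T'$, so~\eqref{eq:flux} gives
\[
\sum_{x\in U}R_T(x)\wedge R_{T'}(x)\geq|U|-\bar J\delta .
\]
Hence $\delta$ increases at rate at most $(1+2\bar J)\delta$. By~\eqref{eq:lip}, the function $V_s(T)=\E_T[\Sigma g(T_s)]$ satisfies
\[
|V_s(T+w)-V_s(T)|\leq C_ge^{(1+2\bar J)s}.
\]

The martingale $(V_{s-t}(T_t))_{t\leq s}$ thus has bounded jumps, which occur at rate $|T_t|$. It follows that $\operatorname{Var}_T(\Sigma g(T_s))\leq C|T|$. By Lemma~\ref{lem:mean} and the Markov property,
\[
\E\Big[\big(\Sigma g(T_{t+s})-e^s|T_t|\,\mu_{T_t}\Pi_s(g)\big)^2\Big]\leq C|T_0|e^t .
\]
After division by $e^{2t}$ this is summable over $h\N$. We conclude using $e^{-t}|T_t|\to W>0$.
\end{proof}

\section{Seeds and their growth}\label{sec:seeds}

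Given an edge $uv$, the \emph{pendant subtree} at $v$ is the component $S$ of $v$ in the tree deprived of this edge. We root $S$ at $v$, which defines parents and children in $S$, and we call $u$ the parent of $v$. A \emph{leg} of $x\in S$ is a child of $x$ that has exactly one child, itself a leaf. An \emph{$m$-seed} is a pendant subtree whose root has $m$ legs and no other child. A tagged tree $(T,o)$ is \emph{$m$-seeded} if it contains an $m$-seed, with root $v$ and parent $u$, such that $o$ is a child of $v$ and $d(u)\geq m$.

\subsection{Planting a seed}

Call a vertex $x$ \emph{$\Delta$-good} if $d(x)\leq\Delta$ and $R(x)\geq1/\Delta$. Under~\eqref{eq:even}, we fix an even integer $\ell_0$ with $p_{\ell_0}>0$. The next lemma rests on the fact that $P^{\ell_0}$ is positive semidefinite.

\begin{lemma}\label{lem:good}
Assume \eqref{eq:even} and let $\Delta\geq1$. In every finite tree, the proportion of vertices that are not $\Delta$-good is at most $4/(p_{\ell_0}\sqrt\Delta)$.
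\end{lemma}

\begin{proof}
At most $2|T|/\sqrt\Delta$ vertices have degree larger than $\sqrt\Delta$. Let $A$ be the set of the other vertices with $R(x)<1/\Delta$. By~\eqref{eq:R} and the Cauchy--Schwarz inequality,
\[
\frac{|A|}{\Delta}\geq p_{\ell_0}\sum_{x,y\in A}P^{\ell_0}(y,x)\geq\frac{p_{\ell_0}}{\sqrt\Delta}\,\|P^{\ell_0/2}\ind_A\|^2\geq\frac{p_{\ell_0}}{\sqrt\Delta}\,\frac{\langle\ind_A,1\rangle^2}{\langle1,1\rangle}\geq\frac{p_{\ell_0}|A|^2}{2\sqrt\Delta\,|T|}.
\]
Thus $|A|\leq2|T|/(p_{\ell_0}\sqrt\Delta)$.
\end{proof}

Any finite shape can be grown from a good vertex. The proof is in Section~\ref{sec:plant}.

\begin{lemma}\label{lem:plant}
Let $x$ be a $\Delta$-good vertex of $T$.
\begin{enumerate}
\item[(i)] Let $F$ be a finite rooted tree. Starting from $T$, with probability at least $c(\Delta,F)>0$, the vertex $x$ has at time $1$ a new neighbour whose pendant subtree is isomorphic to $F$.
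\item[(ii)] Assume \eqref{eq:even}. Starting from $(T,x)$, the tagged process is $m$-seeded at time $1$ with probability at least $c(\Delta,m)>0$.
\end{enumerate}
\end{lemma}

\subsection{Exponential growth of a seed}

In this subsection we assume \eqref{eq:even} and $\P(J\geq2)>0$. We fix $j_0\geq2$ with $p_{j_0}>0$, and we take $j_0$ even if $p_0=0$. The tree evolves under either $\cL$ or $\cG$. Since $K(o,x)\leq R(x)$, in both cases $x$ receives leaves at a rate $\hat R(x)\in[R(x),2R(x)]$. We write $\hat\cL$ for the generator in use.

For $x$ in a pendant subtree, let $L(x)$ be its number of leaf children and $N(x)$ its number of legs.

\begin{prop}\label{prop:growth}
There are constants $c,C,\theta>0$ such that, if $v$ is the root of an $m$-seed at time $0$, then
\[
\P\big(N_t(v)\geq c\,m\,2^{t/\theta}\text{ for all }t\geq0\big)\geq1-C/m .
\]
\end{prop}

By~\eqref{eq:R}, a child $x$ of $v$ contributes $\phi(x)$ to the rate of $v$. The point of the proof is that $\int\phi_t(x)\,dt$ cannot remain small, whatever happens around $x$. We use the following Lyapunov function, which is constructed in Section~\ref{sec:lyap}.

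\begin{lemma}\label{lem:lyap}
There are a constant $C_0$ and a function $\Psi(x)$ of $(d(x),L(x),N(x))$ such that
\[
|\Psi(x)-\log d(x)|\leq C_0\qquad\text{and}\qquad\hat\cL\Psi(x)\leq C_0\,\phi(x).
\]
The predictable quadratic variation of the martingale part of $\Psi_t(x)$ grows at rate at most $C_0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
List the children $x_1,x_2,\dots$ of $v$ in the order in which they cease to be leaves, and let $\sigma_1\leq\sigma_2\leq\cdots$ be the corresponding stopping times, with $\sigma_1=\dots=\sigma_m=0$. At time $\sigma_i$, the vertex $x_i$ is a leg. Call its child $y_i$. Fix $n\geq m$.

\emph{Step 1: the children feed their parent.} We find $\theta_1$ such that
\begin{equation}\label{eq:feed}
\P\Big(\sigma_n<\infty,\ \sum_{i\leq n}\int_{\sigma_i}^{\sigma_i+\theta_1}\phi_t(x_i)\,dt<5n\Big)\leq\frac Cn .
\end{equation}
Put $C_1=2C_0+\log2$. Choose integers $\Delta_1\leq\Delta_2$, and then $\theta_1$, such that
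\begin{gather*}
\log\Delta_1>4(C_1+5C_0+1),\qquad\log\Delta_2>4\big(C_1+C_0(\Delta_1+1)+1\big),\\
\tfrac12\theta_1p_{j_0}\Delta_2^{-j_0}>\Delta_1+1 .
\end{gather*}
Let $\tau_i$ be the minimum of $\sigma_i+\theta_1$ and of the time at which $d(x_i)$ reaches $\Delta_1$. We apply Lemma~\ref{lem:lyap} to $x_i$ and to $y_i$, noting that $\phi(y_i)\leq\hat R(x_i)$ by~\eqref{eq:R}, and we compensate the jumps of $d(x_i)$. On $\{\sigma_i<\infty\}$ this gives
\begin{align}
\log d_{\tau_i}(x_i)&\leq C_1+C_0\int_{\sigma_i}^{\tau_i}\phi_t(x_i)\,dt+M_i^1,\label{eq:a}\\
\log d_{\tau_i}(y_i)&\leq C_1+C_0\int_{\sigma_i}^{\tau_i}\hat R_t(x_i)\,dt+M_i^2,\label{eq:b}\\
\int_{\sigma_i}^{\tau_i}\hat R_t(x_i)\,dt&\leq\Delta_1+M_i^3.\label{eq:c}
\end{align}
Here the $M_i^q$ are martingale increments over $[\sigma_i,\tau_i]$, set to $0$ if $\sigma_i=\infty$, and their second moments are at most $C$. The martingales with index $i$ jump only when a leaf is attached in the subtree of $x_i$. These subtrees are disjoint, so martingales with different indices are orthogonal. By Chebyshev's inequality, the three averages $\frac1n\sum_{i\leq n}M_i^q$ are at most $1$ with probability at least $1-C/n$.

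Suppose that this holds together with the event in~\eqref{eq:feed}. Averaging~\eqref{eq:a} shows that $d_{\tau_i}(x_i)<\Delta_1$, and hence $\tau_i=\sigma_i+\theta_1$, for at least three quarters of the indices $i\leq n$. Averaging~\eqref{eq:b} and~\eqref{eq:c} shows that $d_{\tau_i}(y_i)<\Delta_2$ for at least three quarters of them. For at least half of the indices, \eqref{eq:bounce} then gives $\hat R(x_i)\geq p_{j_0}\Delta_2^{-j_0}$ during a time $\theta_1$. By the choice of $\theta_1$, this contradicts the average of~\eqref{eq:c}. This proves~\eqref{eq:feed}.

\emph{Step 2: doubling.} If a counting process has a continuous compensator and $\alpha>\beta>0$, then the probability that the compensator reaches $\alpha n$ while the count is at most $\beta n$ is at most $\alpha/((\alpha-\beta)^2n)$. This is Chebyshev's inequality at the hitting time. Since $\hat R(v)\geq\sum_i\phi(x_i)$, \eqref{eq:feed} shows that $d(v)\geq4n$ at time $\sigma_n+\theta_1$, except on a part of $\{\sigma_n<\infty\}$ of probability at most $C/n$.

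From then until $\sigma_{2n}$ we have $L(v)\geq d(v)-2n\geq d(v)/2\geq2n$. Each leaf child of $v$ receives a leaf at rate at least $p_0+\phi(v)$. If $j_0$ is even, a walk that alternates between $v$ and its leaves shows that
\begin{equation}\label{eq:leaves}
\phi(v)\geq p_{j_0}\big(L(v)/d(v)\big)^{j_0/2}.
\end{equation}
So in all cases this rate is at least some constant $\kappa>0$. If $\sigma_{2n}$ does not occur within a further time $1/\kappa$, then the process that counts the $\sigma_i$ increases by at most $n$ while its compensator increases by at least $2n$. With $\theta=\theta_1+1/\kappa$, we obtain
\begin{equation}\label{eq:double}
\P(\sigma_n<\infty,\ \sigma_{2n}>\sigma_n+\theta)\leq C/n .
\end{equation}

\emph{Step 3: many legs survive.} While $x_i$ is a leg, it ceases to be one at rate $\rho_i=\hat R(x_i)+\hat R(y_i)\leq6$. Put $\rho_i=0$ afterwards. The variables
\[
\ind\{x_i\text{ is a leg at time }\sigma_i+2\theta\}\exp\Big(\int_{\sigma_i}^{\sigma_i+2\theta}\rho_i\,dt\Big)-1,
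\]
set to $0$ if $\sigma_i=\infty$, are terminal values of orthogonal centred martingales bounded by $e^{12\theta}$.

Let $n_q=2^qm$, let $I_0=\{1,\dots,m\}$, and let $I_q=\{n_{q-1}+1,\dots,n_q\}$ for $q\geq1$. We sum~\eqref{eq:double} and Chebyshev's inequality over $q$. With probability at least $1-C/m$, the following holds for all $q\geq0$: we have $\sigma_{n_{q+1}}\leq\sigma_{n_q}+\theta$, and at least $\frac12e^{-12\theta}|I_q|$ of the vertices $x_i$, $i\in I_q$, are legs throughout $[\sigma_i,\sigma_i+2\theta]$.

On this event, each of these intervals contains $[\sigma_{n_q},\sigma_{n_{q+1}}]$. For $t$ in the latter interval we have $t\leq(q+1)\theta$, so $|I_q|\geq\frac14m2^{t/\theta}$. Since $\sigma_n\to\infty$ by non-explosion, the proposition follows.
\end{proof}

\section{Convergence of the evolution equation}\label{sec:conv}

Throughout this section we assume \eqref{eq:even}.

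\subsection{Shielding}

\begin{prop}\label{prop:shield}
Let $g$ be a ball indicator and let $\eps>0$. If $m$ is large enough, then $|\Pi_tg(z)-\Pi_tg(z')|\leq\eps$ for all $t\geq0$ and all $m$-seeded states $z,z'$.
\end{prop}

\begin{proof}
Start the tagged process from an $m$-seeded state, and let $S_t$ be the pendant subtree at $v$. We label the vertices by order of arrival, so that the process is a chain on a countable set. Denote its rates by $q$ and its law by $\P$.

\emph{Step 1: the isolated process.} Define rates $\tilde q\leq q$, with law $\tilde\P$, by cancelling
\begin{itemize}
\item the ordinary walks that end in $S$ and are not contained in $S$;
\item the walks of the tag that start in $S$ and are not contained in $S$.
\end{itemize}
Under $\tilde\P$ the tag stays in $S$, and $(S_t,o_t)$ is a Markov chain whose law depends only on $m$. If $m>|H|$, then $g(T_t,o_t)$ is a function of $(S_t,o_t)$. Indeed, either the ball around $o_t$ is contained in $S_t$, or it contains all the neighbours of $v$ and then $g=0$. It is therefore enough to show that $\P$ and $\tilde\P$ are close in total variation on $\cF_t$, uniformly in $t$ and in the initial state.

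\emph{Step 2: a Hellinger bound.} We use a classical estimate, see~\cite{KLS}, and recall its proof. For a state $z$, let
\[
h(z)=\frac12\sum_{z'}\Big(\sqrt{q(z,z')}-\sqrt{\tilde q(z,z')}\Big)^2,\qquad I_t=\int_0^th(T_s,o_s)\,ds .
\]
Let $\Lambda_t$ be the density of $\tilde\P$ with respect to $\P$ on $\cF_t$. It is the product of the ratios $\tilde q/q$ over the jumps, times $\exp\int_0^t\sum_{z'}(q-\tilde q)\,ds$. Then $\sqrt{\Lambda_t}\,e^{I_t}$ is the density of the chain with rates $\sqrt{q\tilde q}$. That chain does not explode, as its total rate is at most $|T|+1$, so this density is a martingale with mean one.

For $\delta>0$, let $\tau$ be the minimum of $t$ and of the time at which $I$ reaches $\delta$. Then $\E\sqrt{\Lambda_\tau}\geq e^{-\delta}$, so the total variation distance on $\cF_\tau$ is at most $(1-e^{-2\delta})^{1/2}$. Splitting an event $A\in\cF_t$, and its complement, according to whether $\tau=t$ gives
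\begin{equation}\label{eq:hell}
|\P(A)-\tilde\P(A)|\leq\sqrt{2\delta}+\P(I_\infty\geq\delta).
\end{equation}
It remains to show that $I_\infty\to0$ in $\P$-probability as $m\to\infty$, uniformly in the initial state.

\emph{Step 3: the case $\P(J\geq2)>0$.} For $x\in S$, write $\sum_yP^j(y,x)=a_j(x)+b_j(x)$, where $a_j(x)$ is the contribution of the paths contained in $S$. Let $P_S$ be the restriction of the matrix $P$ to $S$. Decomposing according to the last entrance into $S$,
\[
b_j(x)=\sum_{i=1}^jf_{i-1}(u)P_S^{j-i}(v,x)\leq\sum_{i=1}^jP_S^{j-i}(v,x),\qquad\text{so that}\qquad\sum_{x\in S}b_j(x)\leq j .
\]
A walk can also reach $v$ at step $i\geq1$ by oscillating inside a leg. Hence $a_i(v)\geq2^{-i}N(v)$, and
\[
a_j(x)\geq a_i(v)P_S^{j-i}(v,x)\geq2^{-i}N(v)P_S^{j-i}(v,x)\qquad(1\leq i\leq j).
\]
Together these give $b_j(x)\leq2^{j+1}a_j(x)/N(v)$.

We now use $(\sqrt{a+b}-\sqrt a)^2\leq b\min(1,b/4a)$ and the triangle inequality in $\ell^2$:
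\[
\sum_{x\in S}\Big(\sqrt{\textstyle\sum_jp_j(a_j+b_j)(x)}-\sqrt{\textstyle\sum_jp_ja_j(x)}\Big)^2\leq\sum_jjp_j\min\Big(1,\frac{2^j}{N(v)}\Big).
\]
This bounds the contribution of the ordinary walks to $2h$. The contribution of the tag is at most the rate of its cancelled walks. This is at most $\bar J/d(v)$, because each step goes from $v$ to $u$ with probability at most $1/d(v)$. Therefore
\[
h\leq\sum_jjp_j\min\Big(1,\frac{2^j}{N(v)}\Big).
\]
By Proposition~\ref{prop:growth}, with probability at least $1-C/m$,
\[
I_\infty\leq\sum_jjp_j\int_0^\infty\min\Big(1,\frac{2^j}{c\,m\,2^{t/\theta}}\Big)dt .
\]
Each integral is at most $C(1+j)$ and tends to $0$ as $m\to\infty$. Since $\E[J^2]<\infty$, so does the sum.

\emph{Step 4: the case $J\leq1$.} Here $p_0>0$. The tag is never at $v$, so none of its walks is cancelled. The only rate that changes is that of $v$. It decreases by $p_1/d(u)$ and remains at least $p_0$, so $h\leq1/(8p_0d(u)^2)$. The degree of $u$ is at least $m$ at time $0$ and increases at rate at least $p_0$. Thus $\E[I_\infty]\leq(8p_0^2)^{-1}\sum_{k\geq m}k^{-2}$, which tends to $0$.
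\end{proof}

\subsection{The coupling}

\begin{prop}\label{prop:conv}
For every ball indicator $g$ there is a number $\mu^\star(g)$ such that
\[
\sup_T|\mu_T\Pi_t(g)-\mu^\star(g)|\underset{t\to\infty}{\longrightarrow}0 ,
\]
where the supremum is over all finite trees with at least two vertices.
\end{prop}

\begin{proof}
Fix $\eps>0$ and take $m$ as in Proposition~\ref{prop:shield}. Run two independent tagged processes, started from $\mu_T$ and $\mu_{T'}$. Let $\tau$ be the first integer time at which both are $m$-seeded.

By Lemmas~\ref{lem:mean} and~\ref{lem:good}, there is $\Delta$ such that, at any given time, both tags are $\Delta$-good with probability at least $1-\eps$. With $c=c(\Delta,m)$ from Lemma~\ref{lem:plant}(ii), we get
\[
\P(\tau=i+1)\geq c^2\big(\P(\tau>i)-\eps\big),\qquad\text{hence}\qquad\P(\tau>i)\leq\eps+(1-c^2)^i .
\]
The Markov property at $\tau$ and Proposition~\ref{prop:shield} yield
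\[
|\mu_T\Pi_t(g)-\mu_{T'}\Pi_t(g)|\leq2\eps+(1-c^2)^{\lfloor t\rfloor}.
\]
So the length of the interval $[\inf_T\mu_T\Pi_t(g),\sup_T\mu_T\Pi_t(g)]$ tends to $0$. These intervals are nested, because $\mu_T\Pi_{s+t}$ is a convex combination of the measures $\mu_{T'}\Pi_t$. They shrink to a point $\mu^\star(g)$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:local} and~\ref{th:tail}}

To rule out a loss of mass we need a moment bound, proved in Section~\ref{sec:moment}.

\begin{lemma}\label{lem:moment}
There is $b>0$ such that $\sup_{t\geq0}e^{-t}\,\E\big[\sum_{x\in T_t}d_t(x)^{1+b}\big]<\infty$ for every initial tree.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $A\subset T_t$ be a random set with $\E|A|\leq\delta e^t$. At most $2\sum_{x\in A}d(x)$ vertices lie within distance $1$ of $A$. By H\"older's inequality and Lemma~\ref{lem:moment}, their expected number is at most $C\delta^{b/(1+b)}e^t$, where $C$ may depend on $T_0$. Iterate this $r$ times, starting from the set of vertices of degree larger than a large constant. By Lemma~\ref{lem:mean}, the laws $(\mu_{T_0}\Pi_t)^{[r]}$, $t\geq0$, are tight.

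For each $r$, the numbers $\mu^\star(g)$ thus form a probability distribution. These distributions are consistent, so they define a law $\mu^\star$ on locally finite rooted trees. Under $\mu_{T_0}\Pi_t$, the degree of the root is uniformly integrable and has mean $2-2e^{-t}/|T_0|$. Hence $\nu^\star$ has mean $2$.

Now fix a ball indicator $g$ and $h>0$. Propositions~\ref{prop:SA} and~\ref{prop:conv}, with $s\in h\N$ arbitrarily large, show that $\mu_{T_t}(g)\to\mu^\star(g)$ almost surely along $h\N$. For $t\leq t'\leq t+h$, \eqref{eq:lip} gives
\[
|\mu_{T_{t'}}(g)-\mu_{T_t}(g)|\leq(C_g+1)\big(|T_{t+h}|/|T_t|-1\big)\underset{t\to\infty}{\longrightarrow}(C_g+1)(e^h-1).
\]
Letting $h\to0$ along a sequence, we obtain convergence along all times, hence along the jump chain. There are countably many ball indicators, and Scheff\'e's lemma gives convergence in total variation.
\end{proof}

By Lemma~\ref{lem:mean} and Proposition~\ref{prop:conv}, we also have
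\begin{equation}\label{eq:nk}
n_k(t):=\frac{\E\,\#\{x\in T_t:d_t(x)=k\}}{|T_0|e^t}\underset{t\to\infty}{\longrightarrow}\nu^\star(k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
The upper bound follows from Lemma~\ref{lem:moment}, \eqref{eq:nk} and Markov's inequality.

For the lower bound, fix $m$ such that the event in Proposition~\ref{prop:growth} has probability at least $\frac12$. Fix also $\Delta$ such that at least half of the vertices of any tree are $\Delta$-good. By Lemma~\ref{lem:plant}(i), each good vertex of $T_t$ has, with probability at least $c$, a new neighbour that is the root of an $m$-seed at time $t+1$. These roots are distinct. Each of them has, with conditional probability at least $\frac12$, degree at least $k$ at time $t+1+s$, where $s=\theta\log_2k+C$. Hence $\sum_{i\geq k}n_i(t+1+s)\geq ce^{-s}$. Letting $t\to\infty$ gives the result with $a=\theta/\log2$.
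\end{proof}

\section{Comparison with preferential attachment}\label{sec:BA}

In this section $J=\ell\geq2$ is even, so $R=d\,f_\ell$. Preferential attachment corresponds to the rate $d/2$. We measure the discrepancy by
\[
D(T)=\big\|f_{\ell/2}-\tfrac12\big\|^2=\|P^{\ell/2}\zeta\|^2,\qquad\zeta=\frac1d-\frac12 .
\]
Since $\nu^\star$ does not depend on $T_0$, we may assume that $|T_0|\geq\sqrt\ell$.

\subsection{Size of the discrepancy}

\begin{lemma}\label{lem:D}
We have
\[
0<\liminf_{t\to\infty}\frac{\E D(T_t)}{|T_0|e^t}\leq\limsup_{t\to\infty}\frac{\E D(T_t)}{|T_0|e^t}\leq\frac6{\sqrt\ell}.
\]
\end{lemma}

\begin{proof}
A pendant complete binary tree of depth $\ell+2$ contains a vertex $y$ such that all vertices within distance $\ell/2$ of $y$ have degree $3$. For this vertex $f_{\ell/2}(y)=\frac13$. By Lemmas~\ref{lem:good} and~\ref{lem:plant}(i), the expected number of such vertices at time $t+1$ is at least $c|T_0|e^t$. This proves the lower bound.

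For the upper bound, expand $\zeta$ in an orthonormal eigenbasis of $P$. Note that $|\lambda|^\ell\leq(1+\ell(1-|\lambda|))^{-1}$ for $|\lambda|\leq1$, and that $\zeta$ and $1/d$ have the same components on the negative eigenvalues. Thus
\[
D(T)\leq\big\langle\zeta,(I+\ell(I-P))^{-1}\zeta\big\rangle+\Phi(T),\qquad\Phi(T):=\big\langle\tfrac1d,(I+\ell(I+P))^{-1}\tfrac1d\big\rangle .
\]
The first term is the maximum over functions $g$ on $T$ of
\[
2\langle\zeta,g\rangle-\|g\|^2-\ell\sum_{\text{edges }xy}(g(x)-g(y))^2 .
\]
Root $T$ at a vertex $\rho$, and let $\bar x$ be the parent of $x$. Then $2\langle\zeta,g\rangle=2g(\rho)+\sum_{x\neq\rho}(g(x)-g(\bar x))$, so this maximum is at most $1+|T|/(4\ell)$.

The term $\Phi$ measures the local imbalance between the two classes of the bipartition, and we control it dynamically. We have
\[
\Phi(T)=\max_g\Big\{2\sum_xg(x)-\cE_T(g)\Big\},\qquad\cE_T(g)=\|g\|^2+\ell\sum_{\text{edges }xy}(g(x)+g(y))^2,
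\]
and the maximum is attained at $g_T=(I+\ell(I+P))^{-1}(1/d)$.

We claim that $|\xi(w)|\leq2\ell^{-1/4}\cE_T(\xi)^{1/2}$ for every function $\xi$ and every vertex $w$. Indeed, a connected set of $\lceil\sqrt\ell\,\rceil$ vertices containing $w$ includes a vertex $z$ with $\xi(z)^2\leq\cE_T(\xi)/\sqrt\ell$. The path from $z$ to $w$ has at most $\sqrt\ell$ edges, and along an edge $xy$ the function $|\xi|$ varies by at most $|\xi(x)+\xi(y)|$. The Cauchy--Schwarz inequality gives the claim.

Write a function $g$ on $T+w$ as $g_T+\xi$ on $T$, and put $\delta=g(w)+g(w^+)$. Then
\begin{align*}
2\sum_xg(x)-\cE_{T+w}(g)&\leq\Phi(T)-\cE_T(\xi)+2g(w^+)-\ell\delta^2\\
&=\Phi(T)-2g_T(w)+\big(-2\xi(w)-\cE_T(\xi)\big)+\big(2\delta-\ell\delta^2\big)\\
&\leq\Phi(T)-2g_T(w)+5/\sqrt\ell .
\end{align*}
Because $\ell$ is even,
\[
\sum_wR(w)g_T(w)=\big\langle P^\ell\tfrac1d,(I+\ell(I+P))^{-1}\tfrac1d\big\rangle\geq0 .
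\]
Hence $\cL\Phi(T)\leq5|T|/\sqrt\ell$, and $\E\Phi(T_t)\leq\Phi(T_0)+5|T_0|e^t/\sqrt\ell$. Adding the two bounds completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:BA}}

Let $\psi(k)=\sum_{1\leq i<k}1/i$. Using $\langle f_{\ell/2},1\rangle=|T|$ and $\langle1,1\rangle=2|T|-2$, we find
\[
\cL\sum_x\psi(d(x))=\sum_xf_\ell(x)=\|f_{\ell/2}\|^2=\frac{|T|+1}2+D(T).
\]
We integrate in time and apply Lemma~\ref{lem:D}, \eqref{eq:nk} and the uniform integrability from Lemma~\ref{lem:moment}. This gives $\sum_k\psi(k)\nu^\star(k)>\frac12$. On the other hand,
\[
\sum_k\psi(k)\nu_{\BA}(k)=\sum_{i\geq1}\frac2{i(i+1)(i+2)}=\frac12 .
\]
Therefore $\nu^\star\neq\nu_{\BA}$.

For the upper bound, let
\[
e_k(t)=\frac{e^{-t}}{|T_0|}\,\E\sum_{x:\,d_t(x)=k}\big(R_t(x)-k/2\big).
\]
Since $P$ is a contraction, $\sum_x|R(x)-d(x)/2|\leq(2|T|D(T))^{1/2}$. Lemma~\ref{lem:D} then gives $\limsup_t\sum_k|e_k(t)|\leq\sqrt{12}\,\ell^{-1/4}$. With $n_0=e_0=0$, we have
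\[
n_k'=\ind_{\{k=1\}}-n_k+\frac{k-1}2n_{k-1}-\frac k2n_k+e_{k-1}-e_k ,
\]
and $\nu_{\BA}$ is a stationary solution of the same system without the terms $e_k$. By telescoping, $\delta_M=\sum_{k\leq M}|n_k-\nu_{\BA}(k)|$ satisfies $\delta_M'\leq-\delta_M+2\sum_k|e_k|$ almost everywhere. Letting $t\to\infty$ and then $M\to\infty$, we obtain $\|\nu^\star-\nu_{\BA}\|_1\leq2\sqrt{12}\,\ell^{-1/4}$. \qed

\section{Odd walks}\label{sec:odd}

Assume that $J$ is almost surely odd. In contrast with Lemma~\ref{lem:good}, we show that good vertices become rare. The reason is that each of them may start a star that captures a positive share of the tree. For $J=1$, such stars were studied in~\cite{ABD}.

\begin{lemma}\label{lem:star}
There is $m$ such that, if the pendant subtree at $v$ is at time $0$ a star with $m$ leaves centred at $v$, then with probability at least $\frac12$ we have $d_t(v)\geq e^t$ for all $t\geq0$.
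\end{lemma}

\begin{proof}
Let $Y_t$ be the number of vertices of $S_t$ at even distance from $v$. The distances to $v$ from a new leaf and from the start of its walk have the same parity. So~\eqref{eq:flux} gives $\cL Y\leq Y+\bar J$, and $\E Y_t\leq(1+\bar J)e^t$.

Let $x_i$ be the $i$-th child of $v$ that ceases to be a leaf, let $\sigma_i$ be the time when this happens, and let $Y^i$ be the contribution of its subtree to $Y$. By~\eqref{eq:flux} again, $\cL Y^i\geq Y^i-\bar J$. By~\eqref{eq:bounce} and Lemma~\ref{lem:plant}(i), we have $Y^i\geq\bar J+1$ at time $\sigma_i+1$ with conditional probability at least $c$. Thus $\E[Y^i_t\mid\cF_{\sigma_i}]\geq ce^{t-\sigma_i}$ on $\{\sigma_i\leq t-1\}$. Summing over $i$ and letting $t\to\infty$ gives $\E\sum_ie^{-\sigma_i}\leq C$. Therefore $A_t=d_t(v)-L_t(v)$ satisfies $\E\int_0^\infty e^{-t}A_t\,dt\leq C$, uniformly in $m$.

The walks that alternate between $v$ and its leaves give
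\[
R(v)\geq L(v)\sum_jp_j\big(1-A/d(v)\big)^{(j-1)/2}\geq d(v)-(1+\bar J)A .
\]
Hence
\[
e^{-t}d_t(v)\geq m+1-(1+\bar J)\int_0^\infty e^{-s}A_s\,ds+M_t,
\]
where $M$ is a martingale. By~\eqref{eq:R}, $\E M_t^2\leq\int_0^\infty e^{-2s}\E d_s(v)\,ds\leq m+1$. The inequalities of Markov and Doob give the result for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
Let $\Gamma_t$ be the number of $\Delta$-good vertices at the integer time $t$. By Lemmas~\ref{lem:plant}(i) and~\ref{lem:star}, each of them has, with probability at least $c$, a child $v$ born in $(t,t+1]$ with $\liminf_se^{-s}d_s(v)\geq e^{-t-1}$. The sum of these lower limits over all vertices is at most $2W$. Hence $\sum_te^{-t}\E\Gamma_t<\infty$, and $\Gamma_t/|T_t|\to0$ almost surely, for every $\Delta$.

Fix $k$. At most $2|T|/k$ vertices have degree larger than $k$. Since $T$ has no cycle, at most $2|T|/k$ further non-leaves have all their neighbours among these. By~\eqref{eq:bounce}, all the remaining non-leaves are $\Delta$-good, for some $\Delta$ depending on $k$. So the proportion of non-leaves tends to $0$ along integer times. This extends to all times, because their number is nondecreasing and $|T_{t+1}|/|T_t|\to e$.
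\end{proof}

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Lemma~\ref{lem:plant}}\label{sec:plant}

Let $\tau$ be the first time at which $x$ receives a leaf or, in case (ii), the tag moves. We first check that $R(x)$ cannot drop too fast before $\tau$. Attaching a leaf at $w$ multiplies the probability of a path that leaves $w$ exactly $i$ times by at least $1-i/d(w)$, and this happens at rate $R(w)\leq d(w)$. Summing over $w$ and over the paths that end at $x$, we see that these changes decrease $R(x)$ at mean rate at most $\sum_jjp_jd(x)f_j(x)\leq\bar J\Delta$. Moreover, $\tau$ occurs at rate at most $\Delta+1$, and $R(x)\leq\Delta$ before $\tau$. Hence
\[
\E\big[R_t(x)\ind_{\{\tau>t\}}\big]\geq1/\Delta-(\bar J+\Delta+1)\Delta t .
\]
Integrating over a short interval shows that, with probability at least $c(\Delta)$, we have $\tau\leq\frac12$ and the event at $\tau$ is an ordinary attachment at $x$.

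Let $U$ consist of $x$ and of its descendants born after time $0$. We prescribe the attachments in $U$ and the moves of the tag during $(\tau,1]$. In case (i), we grow $F$ from the new leaf. In case (ii), the tag first makes a walk that returns to $x$ and creates a vertex $v$. It then makes a walk that returns to $v$. After this, ordinary attachments complete the seed at $v$ and add $m$ leaves to $x$.

As long as the prescription is followed, the set $U$ is connected, has at least two vertices, and has bounded size and degrees. So the total rate of attachments in $U$ and of moves of the tag is at most $C$. The next prescribed event has rate at least $c$: for ordinary attachments by~\eqref{eq:bounce}, and for the tag because it can oscillate along an edge of $U$ for $\ell_0$ steps.

We generate these events by thinning a Poisson process of rate $C$. With probability bounded below, this process has exactly the required number of points in $(\tau,1]$. Each point then produces the prescribed event with conditional probability at least $c/C$. \qed

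\subsection{Proof of Lemma~\ref{lem:lyap}}\label{sec:lyap}

We omit $x$ from the notation and set $B=d-L-N\geq1$. Three kinds of events change these quantities:
\begin{itemize}
\item an attachment at $x$ increases $d$ and $L$, at rate at most $2d$;
\item an attachment at a leaf child turns it into a leg, at a rate between $p_0L$ and $2L$;
\item an attachment on a leg decreases $N$ and increases $B$, at rate at most $6N$.
\end{itemize}
Let $\Psi_0=\log\max(d,2B)$. An event of the first kind changes $\Psi_0$ only if $L+N\geq d/2$, and then by at most $1/d$. The second kind does not change it, and the third changes it by at most $2/d$. Therefore
\[
\hat\cL\Psi_0\leq2\cdot\ind_{\{L+N\geq d/2\}}+\frac{12N}d\leq\frac{20N}d+2\cdot\ind_{\{L\geq d/4\}} .
\]
The walks that oscillate in a leg before reaching $x$ give $\phi\geq p_{j_0}2^{-j_0}N/d$.

If $p_0=0$, then $j_0$ is even and~\eqref{eq:leaves}, applied to $x$, shows that $\ind_{\{L\geq d/4\}}\leq C\phi$. We then take $\Psi=\Psi_0$. If $p_0>0$, we have $\hat\cL(N/d)\geq p_0L/d-8N/d$. Since $2\cdot\ind_{\{L\geq d/4\}}\leq8L/d$, the function $\Psi=\Psi_0-8N/(p_0d)$ satisfies $\hat\cL\Psi\leq CN/d\leq C\phi$.

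In both cases $\Psi-\log d$ is bounded, and $\Psi$ makes jumps of size at most $C/d$ at a total rate of at most $10d$. This bounds the quadratic variation. \qed

\subsection{Proof of Lemma~\ref{lem:moment}}\label{sec:moment}

Let $z$ be the proportion of leaves among the neighbours of $x$, and write $d=d(x)$. A walk from $x$ is back at $x$ after $\ell_0$ steps with probability at least $z^{\ell_0/2}$. Thus $f_{\ell_0}(x)\leq1-z^{\ell_0/2}(1-1/d)$. With $\eps=p_{\ell_0}2^{-\ell_0}/4\leq\frac14$, \eqref{eq:R} gives
\[
R(x)\leq d\big(1-4\eps\ind_{\{z\geq1/4\}}\big)+1 .
\]
Let $V(x)=d(1-\eps z)\geq d/2$. This quantity increases by $1-\eps$ when $x$ receives a leaf. It increases by $\eps$ when a leaf adjacent to $x$ receives one, which happens at rate at most $zd$. Treating $z<\frac14$ and $z\geq\frac14$ separately, we get
\[
\cL V(x)\leq(1-\eps)R(x)+\eps zd\leq d(1-\eps/2-\eps z)+1\leq(1-\eps/2)V(x)+1 .
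\]
Choose $b>0$ and $\beta<1$ with $(1+b)(1-\eps/2)<\beta$. As the jumps of $V$ lie in $[0,1]$,
\[
\cL\big(V(x)^{1+b}\big)\leq(1+b)(V(x)+1)^b\,\cL V(x)\leq\beta V(x)^{1+b}+C .
\]
Summing over $x$ and accounting for the new vertices,
\[
\cL\sum_xV(x)^{1+b}\leq\beta\sum_xV(x)^{1+b}+C|T| .
\]
Since $\beta<1$ and $\E|T_t|=|T_0|e^t$, Gr\"onwall's lemma concludes the proof. \qed

\end{document}
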